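\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{Higher homotopy of groups in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\med}{med}
\newcommand{\Fin}{\mathrm{Fin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
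\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Over an o-minimal expansion of a real closed field, a definably compact group $G$ has the same homotopy groups as the Lie group $G/G^{00}$. We prove this in every o-minimal structure. More generally, let $G$ be a connected locally definable group in an arbitrary o-minimal structure. If $G^{00}$ exists, then $G$ and $G/G^{00}$ have the same homotopy groups if and only if $G^{00}$ is torsion-free. With no assumption on $G^{00}$, the group $G$ has the weak homotopy type of a compact Lie group.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ definable in a saturated o-minimal structure has a smallest type-definable subgroup $G^{00}$ of bounded index, and $G/G^{00}$ is a compact Lie group \cite{BOPP}. If $G$ is definably compact, then $G$ and $G/G^{00}$ have the same dimension. This was proved in \cite{HPP} for expansions of real closed fields and in \cite{EMPRT} in general. For expansions of real closed fields, Berarducci, Mamino and Otero \cite[theorem 3.7]{BMO} proved that a definably connected definably compact group satisfies
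\[ \pi_n(G)\cong\pi_n(G/G^{00})\quad\text{for all }n. \tag{1}\]
Their theorem has since been strengthened. Baro \cite{Ba} and Berarducci and Mamino \cite{BM} showed that $G/G^{00}$ determines the definable homotopy type of $G$. Baro and Berarducci \cite{BB} determined the definable homeomorphism type when $G$ is abelian of dimension other than $4$. Achille and Berarducci \cite{AB} proved that the projection $p\colon G\to G/G^{00}$ induces isomorphisms
\[ \pi_n(p^{-1}U)\cong\pi_n(U)\quad\text{for all $n$ and all open }U\subset G/G^{00}. \tag{2}\]
All these results use the triangulation theorem, and hence the field. Without a field, the published results known to us concern the fundamental group and cohomology \cite{ES,BF,EMPRT}.

We prove that \emph{(1) and (2) hold for definably compact groups in every o-minimal structure} (corollary \ref{compact}). The theorems of \cite{Ba,BM,BB} fail in this generality (example \ref{circles}). We can also drop definable compactness, and even definability, and find the exact range of validity of (1). Let $G$ be a connected locally definable group in an arbitrary o-minimal structure. If $G^{00}$ exists, then $G/G^{00}$ is a Lie group and
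\[ \text{(1) holds}\iff\text{(2) holds}\iff G^{00}\text{ is torsion-free} \tag{3}\]
(theorem \ref{main}). When $G^{00}$ has torsion or does not exist, another Lie group takes the place of $G/G^{00}$. There is always a compact connected Lie group $K$ with
\[ \pi_n(G)\cong\pi_n(K)\quad\text{for all }n. \tag{4}\]
These isomorphisms come from an equivalence of classifying spaces, which determines $K$ (theorem \ref{lietype}).

The first difficulty is that, without a field, two intervals need not be in definable bijection. No single interval parametrises all paths, and a simplex cannot be subdivided into copies of itself. For $\pi_1$ this is handled in \cite{EMPRT} by concatenating intervals. We build simplices on such concatenations, using the maximum in place of the sum. Over a field this gives the usual o-minimal homotopy groups of \cite{BO}. In section 2 we prove a small simplices theorem, which replaces triangulation. It rests on a version of the slicing lemma \cite[lemma 2.10]{BMO}. That lemma needs a new proof, since definable functions no longer extend from closed sets.

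In section 3 we study $p$ by sheaf cohomology, in the spirit of \cite{Be}. The cohomology of $G^{00}$ is a Hopf algebra, as for definable groups in \cite{EO}. An Euler characteristic count borrowed from Dwyer and Wilkerson \cite{DW} shows that it is trivial when $G^{00}$ is torsion-free, and (2) follows. The last three sections prove (4), and with it the remaining implication in (3). The adjoint representation of \cite{PPS} reduces (4) to abelian groups and to linear groups over definable fields. For abelian groups we adapt the splitting arguments of Alon \cite{Al} and of Stromquist and Woodall \cite{SW}. They take the place of the convexity hypothesis under which $\pi_1$ is shown to be finitely generated in \cite{BEM}. For linear groups we reduce modulo a convex valuation and prove a variant of a theorem of Tits on unbounded open subgroups (see \cite{Pr}).

We refer to \cite{vdD} for o-minimality, to \cite{GJ} for simplicial sets, and to \cite{Kn} for Lie groups.

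\subsection{Notations}
We work in a sufficiently saturated o-minimal structure $\M$, densely ordered without endpoints. Parameters are allowed in definitions. A \emph{map} between definable spaces is always definable and continuous. The letter $\ell$ denotes a prime, $C$ is the cyclic group of order $\ell$, and $H_C^*$ is Borel equivariant cohomology with coefficients in $\F_\ell$.

A definable set \emph{has choice} if every definable family of non-empty subsets of it has a definable choice function. This property passes to definable subsets and images, and to finite unions and products. A \emph{locally definable group} is a countable union of definable subsets of some $M^k$, with group operations that are definable on definable subsets.

\begin{fact}[{\cite[theorem 2.3, corollary 8.1]{E}}]\label{ld}
A locally definable group $G$ of dimension $d$ has a canonical Hausdorff group topology, in which every definable subset is covered by finitely many open charts definably homeomorphic to open subsets of $M^d$. Every definable subset of $G$ has choice.
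\end{fact}

Locally definable homomorphisms are continuous, since they are continuous at generic points.

\section{Definable singular simplices}

\begin{definition}
A \emph{segment} is a linear order obtained by joining end to end finitely many non-degenerate closed bounded intervals of $M$ that have choice, each taken with either orientation. It carries the order topology. Paths and homotopies are parametrised by segments, and \emph{connected} means path connected in this sense.
\end{definition}

We write $0,1$ for the endpoints of a segment $J$, and $\vee,\wedge,\med$ for maximum, minimum and median. The reversed segment is $\bar J$, concatenation is $J*J'$, and $mJ$ is the concatenation of $m$ copies of $J$. A segment is homeomorphic to a closed bounded definable set. Hence maps from closed definable subsets of $J^n$ to $M^k$ have closed bounded images, and projections $X\times J\to X$ send closed definable sets to closed sets.

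For a finite ordered simplicial complex $T$ with vertex set $V$, put
\[ |T|_J=\{x\in J^V \;|\; \max\nolimits_v x_v=1\text{ and }\{v \;|\; x_v\ne0\}\in T\}. \]
For the $n$-simplex and its boundary we write $\Delta^n_J$ and $\partial\Delta^n_J$. The $\Delta^n_J$ form a cosimplicial object, with $(\theta_*x)_j=\max\{x_i\;|\;\theta(i)=j\}$ and $\max\emptyset=0$. The homotopy $x\vee t$, taken coordinatewise, contracts $\Delta^n_J$ to $(1,\dots,1)$. A \emph{collapse} is a non-decreasing surjective map $J'\to J$. It induces a map $|T|_{J'}\to|T|_J$.

List all segments along a limit ordinal, so that each occurs cofinally often. To a non-empty finite set of indices associate the concatenation of the corresponding segments, in decreasing order of index. Collapsing the additional factors makes this a directed inverse system. We write $\varinjlim_J$ for limits over it. In this system any segment can be added at the beginning of a given $J$.

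\begin{definition}
Let $X$ be a definable space. The simplicial set $S(X)$ is given by
\[ S(X)_n=\varinjlim\nolimits_J\{\text{maps }\Delta^n_J\to X\}. \]
We let $\pi_n(X,x_0)$ be the limit over $J$ of the sets of homotopy classes of maps $(\Delta^n_J,\partial\Delta^n_J)\to(X,x_0)$. For a directed union of definable spaces we take direct limits. Homology, cohomology and weak equivalences always refer to $S(X)$.
\end{definition}

The functor $S$ preserves finite products, so it takes groups to simplicial groups. A simplicial map $T\to S(X)$ is represented by a map $|T|_J\to X$.

\begin{lemma}
Homotopic maps induce homotopic simplicial maps. Moreover $S(X)$ is a Kan complex whose homotopy groups are the $\pi_n(X,x_0)$.
\end{lemma}
\begin{proof}
For every segment $I$, the complex $S(I)$ has an edge from $0$ to $1$. Since $S$ preserves products, the first assertion follows.

Let $J'=J*\bar J*J$, and let $c\colon J'\to J$ collapse the first two factors. Let $a\colon J'\to J$ be the identity on the first factor and $1$ afterwards. Let $b\colon J'\to J$ be $1$ on the first factor, the identification $\bar J=J$ on the second, and $0$ on the third. Fix $k\le n$. For $x\in\Delta^n_{J'}$ put $\mu=\min_{i\ne k}x_i$ and
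\[ r(x)_k=c(x_k)\vee a(\mu),\qquad r(x)_i=c(x_i)\wedge b(\mu)\quad(i\ne k). \]
One of $a(\mu),b(\mu)$ is $1$, and $c(\mu)\wedge b(\mu)=0$. Hence $r$ maps $\Delta^n_{J'}$ into the $k$-th horn of $\Delta^n_J$. It equals $c$ on the horn $\mu=0$. Thus $S(X)$ is a Kan complex.

A definable homotopy relative to $\partial\Delta^n_J$ gives a simplicial one, as above. Conversely, let $\sigma\colon\Delta^{n+1}_J\to X$ have last two faces $f,g$ and all other faces constant. Then $\sigma(x_0,\dots,x_{n-1},x_n\wedge u,x_n\wedge v)$ is a homotopy between $f$ and $g$ relative to the boundary, with parameter $(u,v)\in\Delta^1_J\cong J*\bar J$.
\end{proof}

\begin{remark}
The maps induced by two collapses $c,c'\colon J'\to J$ are homotopic through maps preserving faces. Indeed $c(x)\vee(c'(x)\wedge t)$ joins $c$ to $c\vee c'$, and likewise for $c'$. So $\pi_n$ does not depend on the list of segments. If $\M$ expands a field, every segment is isomorphic to $[0,1]$, and radial projection identifies $\Delta^n_J$ and its faces with the standard simplex and its faces. In that case $\pi_n$ is the group of \cite{BO,BMO}.
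\end{remark}

Given a simplicial subset $S'\subset S(X)$, we say that a map $f\colon Y\to X$ \emph{lies in} $S'$ if $f_*S(Y)\subset S'$. The main result of this section is the following.

\begin{theorem}\label{small}
Let $X$ be a directed union of definable spaces and let $S'\subset S(X)$ be a simplicial subset. Suppose that:
\begin{enumerate}
\item[(a)] every simplex of $S'$ is represented by a map lying in $S'$;
\item[(b)] every map $\Delta^n_J\to X$ lies in $S'$ on each member of some finite definable open covering of $\Delta^n_J$.
\end{enumerate}
Then $S'\to S(X)$ is a weak equivalence.
\end{theorem}

In particular $\bigcup_iS(U_i)\to S(X)$ is a weak equivalence for every finite definable open covering $\{U_i\}$ of $X$. Therefore excision, the Mayer--Vietoris spectral sequence and the nerve theorem hold for such coverings.

In the next two lemmas $\U$ is a finite definable open covering of $J^n$, and a set is \emph{small} if it is contained in a member of $\U$.

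\begin{lemma}\label{slice}
\textup{(i)} $J^n$ is a finite union of small definable retracts of $J^n$.

\textup{(ii)} If $n\ge1$, there are maps $0=g_0\le\dots\le g_m=1\colon J^{n-1}\to J$ such that all the sets $\{x\}\times[g_{j-1}(x),g_j(x)]$ are small.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Each fibre $\{x\}\times J$ can be cut into small closed intervals, and by uniform finiteness their number can be taken independent of $x$. By choice, the cutting points are given by definable functions $0=l_0\le\dots\le l_k=1$. Partition $J^{n-1}$ into cells on which these are continuous. We may assume that each cell $Y$ is mapped homeomorphically onto an open subset of a power of $J$ by a coordinate projection $\pi$.

The open set $\pi^{-1}(\pi Y)$ retracts onto $Y$, so the functions $l_i|_Y$ extend continuously to it, in the same order. For $U\in\U$, the condition $\{x\}\times[l_{i-1}(x),l_i(x)]\subset U$ is open. We obtain a finite definable open covering of $J^{n-1}$, with continuous cutting functions on each member.

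By induction this covering is refined by finitely many retracts $N$ of $J^{n-1}$. Composing with a retraction $r_N$, we extend the cutting functions from $N$ to maps $l^N_i$ on $J^{n-1}$. Partitioning $J^{n-1}$ more finely at the start, and shrinking the open sets, we may assume that the member of $\U$ containing the $i$-th interval does not depend on $x\in N$. The band over $N$ between $l^N_{i-1}$ and $l^N_i$ is then small. It is the image of the retraction
\[ (x,t)\mapsto\big(r_N(x),\med(l^N_{i-1}(x),t,l^N_i(x))\big). \]
This proves (i). For (ii), let the $g_j(x)$ be all the values $l_i^N(x)$, arranged in increasing order.
\end{proof}

With $g_j$ as in (ii), and for $\sigma\in\U^m$, put
\[ W_\sigma=\{x \;|\; \{x\}\times[g_{j-1}(x),g_j(x)]\subset\sigma_j\text{ for all }j\}. \]
These sets form a finite definable open covering of $J^{n-1}$.

\begin{lemma}\label{grid}
There is a map $h\colon m_1J\times\dots\times m_nJ\to J^n$, for some $m_1,\dots,m_n$, which sends each of the $m_1\cdots m_n$ boxes to a small set, and which satisfies $h(x)_i=x_i$ whenever $x_i\in\{0,1\}$.
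\end{lemma}
\begin{proof}
By induction take $h'$ for the covering $\{W_\sigma\}$. Let $m_n=m$. For $t$ in the $j$-th copy of $J$ put $h(y,t)=\big(h'(y),\med(g_{j-1}h'(y),t,g_jh'(y))\big)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{small}]
By (b), $S'$ contains all vertices. By simplicial approximation, a relative homotopy class of $(S(X),S')$ is represented by a simplicial map from a finite pair $(T,T_0)$. This comes from a map $f\colon|T|_J\to X$. By (a) we may assume that $f$ lies in $S'$ on $|\tau|_J$ for each $\tau\in T_0$. By (b) there is a finite definable open covering $\U$ of the cube $J^V\supset|T|_J$ such that $f$ lies in $S'$ on $U\cap|\tau|_J$ for all $U\in\U$ and $\tau\in T$. Let $h$ be given by lemma \ref{grid}.

Let $P$ be the standard triangulation of the real grid $\prod_v[0,m_v]$. The vertices $w_0,\dots,w_k$ of a simplex of $P$ are corners of a unit box. Regard them as corners of the corresponding box of the domain of $h$, which is a copy of $J^V$. Assign to the simplex the map
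\[ \Delta^k_J\ni x\mapsto h\Big(\bigvee\nolimits_i x_i\wedge w_i\Big). \]
This does not depend on the box. It defines a simplicial map $P\to S(J^V)$ which respects the faces of the cube, and all of whose simplices have small image.

Identify $|P|$ with the real cube $[0,1]^V$. Embed the real polyhedron $|T|$ in it by the formula defining $|T|_J$. Each $|\tau|$ is then a union of faces of the cube. By restriction we get a continuous $\phi\colon|T|\to|S(|T|_J)|$ which sends $|\tau|$ into $|S(|\tau|_J)|$, and $f_*\phi$ takes values in $|S'|$. The tautological map $|T|\to|S(|T|_J)|$ has the same carrier, and each $S(|\tau|_J)$ is contractible. So the two maps are homotopic within this carrier. After applying $f_*$, the homotopy keeps $|T_0|$ in $|S'|$. Hence the given class is trivial.
\end{proof}

By an \emph{$n$-manifold} we mean a definable space that has choice and has a finite atlas of charts onto open subsets of $M^n$. By fact \ref{ld}, open definable subsets of locally definable groups are manifolds.

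\begin{proposition}\label{mfd}
Let $X$ be an $n$-manifold.
\begin{enumerate}
\item[(i)] $X$ is a finite union of connected definable sets. The groups $H_m(X)$ are finitely generated and vanish for $m>n$.
\item[(ii)] If $C$ acts freely on $X$ by maps, then $H^m_C(X)=0$ for $m>n$.
\item[(iii)] If $C$ acts with a single fixed point $z$, then $H^m_C(X,z)=0$ for $m>n+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with an observation (compare the contraction of cells in \cite{BF}). Let $E\subset D\times M^c$ be a definable set with choice, whose fibres over $D$ are products of intervals, and which has a continuous definable section $s$. Then $E\to D$ is a weak equivalence. Indeed, let $(x,y)\colon\Delta^m_J\to E$ be a map. The values of $y_i$ and $s_i(x)$ lie in a closed interval contained in a projection of $E$, and this interval has choice. For $t$ in it, $y_i\vee(s_i(x)\wedge t)$ and $s_i(x)\vee(y_i\wedge t)$ together deform $y_i$ to $s_i(x)$, keeping the section fixed.

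We now use induction on $n$; for $n=0$ the set $X$ is finite. Call a definable $Y\subset X$ \emph{good} if it is a finite union of connected definable sets, it is closed in a definable open set $O$, and $H_*(O,O\setminus Y)$ is finitely generated and vanishes above degree $n$. By excision this does not depend on $O$. We claim that a relatively open definable subset of a $k$-dimensional cell in a chart is, up to a set of dimension less than $k$, a finite disjoint union of good relatively open sets.

If $k=n$, it is enough to consider an open cell. It has a definable section over its base. This is continuous on an open set $D$ whose complement in the base has dimension less than $n-1$. The part of the cell over $D$ is good, by the observation and induction.

If $k<n$, permute the coordinates so that our set is the graph of a map $f$ from an open subset of $M^k$ to $M^c$, where $c=n-k$. Choose definably
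\[ a(x)<a'(x)<f(x)<b'(x)<b(x) \]
(coordinatewise), with $\{x\}\times[a(x),b(x)]$ inside the chart. Discarding a set of smaller dimension, assume that these functions are continuous on an open set $D$. Let $Y$ be the graph of $f|_D$ and let $O=\{(x,y)\;|\;x\in D,\ a(x)<y<b(x)\}$. Then $O\setminus Y$ is covered by the $2c$ sets $y_i<f_i(x)$ and $y_i>f_i(x)$, at most $c$ of which meet. By the observation, $O$ and all the non-empty intersections are weakly equivalent to $D$. By induction and Mayer--Vietoris, $Y$ is good. When $k=0$ the nerve is an $(n-1)$-sphere, so the local homology of a point is $\Z$, in degree $n$.

Let $Z\subset X$ be closed, definable and non-empty. By cell decomposition and the claim, $Z$ contains disjoint good sets $Y_1,\dots,Y_r$, open in $Z$, such that $Z'=Z\setminus\bigcup_j Y_j$ has smaller dimension. Put $O=X\setminus Z'$. By Mayer--Vietoris, the chain complex of $(O,X\setminus Z)$ maps quasi-isomorphically to the direct sum of those of the pairs $(O,O\setminus Y_j)$. Induction on $\dim Z$ shows that $Z$ is good, and $Z=X$ gives (i).

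For (ii), take $Z$ invariant, choose the $Y_j$ in a definable set of orbit representatives, and add their translates. The direct sum is then an induced $C$-complex, so its equivariant cohomology vanishes above degree $n$. The same induction applies.

For (iii), part (ii) gives $H^m_C(X)\cong H^m_C(X,X\setminus\{z\})$ for $m>n+1$. This group is one-dimensional, by the computation of the local homology. It also equals $H^m_C(X,z)\oplus H^m_C(z)$.
\end{proof}

By (i), the path components of a manifold are definable, and they are clearly open. So for manifolds, and for locally definable groups, our notion of connectedness is the usual one.

\section{The Lie quotient}

\emph{In this section $G$ is a connected locally definable group which has a smallest type-definable subgroup $G^{00}$ of bounded index.} Let $p\colon G\to L=G/G^{00}$ be the projection. With the logic topology, $L$ is a locally compact group and definable sets have compact image. Moreover the definable sets containing $G^{00}$ and the preimages of the neighbourhoods of $e\in L$ generate the same filter (see \cite[section 7]{HPP} and \cite[section 3]{EP}). Let $\X$ be the family of connected open definable sets containing $G^{00}$.

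\begin{lemma}\label{lie}
The family $\X$ is a basis of this filter. Preimages of connected open subsets of $L$ are connected, and $L$ is a connected Lie group.
\end{lemma}
\begin{proof}
For the first assertion we argue as in \cite{BOPP}. Given a definable $X\supset G^{00}$, saturation gives a symmetric definable $Y\supset G^{00}$ with $YY\subset X$. Boundedly many translates of $Y$ cover $G$. So $Y$ has interior, and $X$ is a neighbourhood of $e$. The same is true of $Y$, so the interior of $X$ contains $Y$. We may therefore take $X$ and $Y$ open. Let $X^0$ be the component of $e$ in $X$. Each component $Y'$ of $Y$ satisfies $Y'^{-1}Y'\subset X^0$. Hence the intersection of the sets $X^0$ is a type-definable subgroup of bounded index. It must be $G^{00}$, so $X^0\in\X$.

If $U$ is open, each of its points now has a neighbourhood whose preimage lies in a connected subset of $p^{-1}U$. This gives the second assertion. By compactness we also have:
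\begin{itemize}
\item[$(\star)$] if $X$ is definable, every open covering of $p(X)$ pulls back to a covering of $X$ which has a finite definable open refinement.
\end{itemize}
So connected definable sets have connected image, and $L$ is connected and locally connected.

Such a locally compact group is a Lie group provided that its Lie quotients have bounded dimension \cite[chapter IV]{MZ}. Suppose that $L$ has a Lie quotient of dimension $m\ge1$. Lifting one-parameter subgroups, we find paths $\theta_1,\dots,\theta_m$ in $L$ such that $s\mapsto\prod_i\theta_i(s_i)$ is injective on $[0,1]^m$. Choose a definable path $\gamma_i$ in the preimage of a small connected neighbourhood of $\theta_i$, with endpoints over those of $\theta_i$. If the neighbourhoods are small enough, then $\prod_i\gamma_i$ sends opposite faces to disjoint sets.

Multiplying the edges $\gamma_i$ gives $\Phi\colon[0,1]^m\to|S(X)|$ for some open definable $X$. Then $s\mapsto(\Phi(s),\Phi(1-s))$ is a $\Z/2$-equivariant continuous function from the boundary sphere to $|S(X^2\setminus\text{diagonal})|$. By proposition \ref{mfd}(ii), $m-1\le2\dim G$.
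\end{proof}

We next define the morphism induced by $p$. Fix a left invariant Riemannian metric on $L$, and let $U\subset L$ be open. Call a function $\Delta^n_J\to U$ \emph{tame} if its image is relatively compact in $U$ and, for each real $\varepsilon>0$, it oscillates by less than $\varepsilon$ on the members of some finite definable open covering. Let $\mathcal T^n_J(U)$ be the space of tame functions, with the uniform metric. Let $E(U)$ be the diagonal of the bisimplicial set $[n]\mapsto\varinjlim_J\Sing\mathcal T^n_J(U)$. By $(\star)$, composition with $p$ yields tame functions. Together with the inclusion of the constants, this gives
\[ S(p^{-1}U)\longrightarrow E(U)\longleftarrow\Sing U. \]
Both arrows are natural in $U$, and for $U=L$ they are homomorphisms of simplicial groups.

\begin{lemma}
The arrow $\Sing U\to E(U)$ is a weak equivalence.
\end{lemma}
\begin{proof}
It suffices to treat $U\to\mathcal T^n_J(U)$, which has evaluation at a point as a left inverse. Let $P\subset\mathcal T^n_J(U)$ be compact and let $\varepsilon>0$. The functions in $P$ take values in one compact subset of $U$, and a single covering bounds all their oscillations by $\varepsilon$. Pull this covering back under $(x,t)\mapsto x\vee t$ and apply lemma \ref{slice}(ii). The maps $h_j(x)=x\vee g_j(x)$ go from the identity to a constant, and $fh_{j-1}$, $fh_j$ are $\varepsilon$-close for all $f\in P$. For small $\varepsilon$, geodesic interpolation deforms $P$ into the constants while keeping constants fixed.
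\end{proof}

Thus $p$ induces a morphism $p_*\colon S(p^{-1}U)\to\Sing U$ in the homotopy category. For an abelian group $\Lambda$, put
\[ A^b(\Lambda)=\varinjlim\nolimits_{X\in\X}H^b(X;\Lambda). \]

\begin{lemma}\label{leray}
For open $U\subset L$ there is a spectral sequence
\[ H^a(U;A^b(\Lambda))\Longrightarrow H^{a+b}(p^{-1}U;\Lambda) \]
with constant coefficients. The groups $A^*(\Z)$ and $A^*(\F_\ell)$ are finitely generated.
\end{lemma}
\begin{proof}
By $(\star)$ and theorem \ref{small}, every open covering of $U$ gives a Mayer--Vietoris spectral sequence converging to $H^*(p^{-1}U;\Lambda)$. Pass to the limit over coverings. Since $U$ is paracompact, the $E_2$-term becomes the cohomology of the sheaf associated with $V\mapsto H^b(p^{-1}V;\Lambda)$.

The stalk of this sheaf at $p(g)$ is $\varinjlim H^b(gX;\Lambda)$, which translation by $g$ identifies with $A^b(\Lambda)$. Let $Y\in\X$ satisfy $YY\subset X$, and let $y\in Y$. The translations by $g$ and $gy$ are homotopic as maps $Y\to gX$. So a class on $gX$ gives the same element of $A^b(\Lambda)$ at $g$ and at $gy$. This shows that the identification depends only on $p(g)$, and that it takes sections to locally constant functions. The sheaf is therefore constant.

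Taking for $U$ a contractible neighbourhood of $e$, we see that $H^*(p^{-1}U;\Lambda)\to A^*(\Lambda)$ is an isomorphism. It factors through $H^*(X;\Lambda)$ for some $X\in\X$, and proposition \ref{mfd}(i) applies.
\end{proof}

\begin{lemma}\label{torsion}
$A^*(\F_\ell)=\F_\ell$ if and only if $G^{00}$ has no element of order $\ell$.
\end{lemma}
\begin{proof}
Write $A=A^*(\F_\ell)$. Suppose that $C\subset G^{00}$. It acts freely by translation on a cofinal family of open definable sets containing $G^{00}$. If $A=\F_\ell$, the direct limit of their equivariant cohomology is $H^*(BC;\F_\ell)$. This contradicts proposition \ref{mfd}(ii).

Conversely, suppose that $G^{00}$ has no element of order $\ell$. For $X\in\X$ let
\[ Z_X=\{(x_1,\dots,x_\ell)\in X\times\dots\times X \;|\; x_1\cdots x_\ell=e\}. \]
This is homeomorphic to an open subset of the $(\ell-1)$-st cartesian power of $G$, and $\varinjlim H^*(Z_X;\F_\ell)=A^{\otimes(\ell-1)}$. The group $C$ permutes the coordinates cyclically. By saturation, for small $X$ the only fixed point is $z=(e,\dots,e)$.

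Let $B$ be the direct limit of the cochain complexes of the pairs $(Z_X,z)$ over $\F_\ell$. Its cohomology is finite dimensional. By proposition \ref{mfd}(iii), so is the hypercohomology $H^*(C;B)$. Now $H^*(B)=H^*(C;B\otimes\F_\ell[C])$, and $\F_\ell[C]$ has a filtration with $\ell$ trivial one-dimensional quotients. So $\ell$ divides the Euler characteristic of $H^*(B)$, that is,
\[ \chi(A)^{\ell-1}\equiv1\pmod\ell. \]

The multiplications $Y\times Y\to X$ make $A$ a finite dimensional connected graded commutative Hopf algebra. By Borel's theorem \cite{Bo}, such an algebra is a tensor product of exterior algebras on odd generators and of truncated polynomial algebras whose heights are powers of $\ell$. Each non-trivial factor has Euler characteristic divisible by $\ell$. Hence $A=\F_\ell$.
\end{proof}

\begin{theorem}\label{local}
If $G^{00}$ is torsion-free, then $p_*\colon S(p^{-1}U)\to\Sing U$ is a weak equivalence for every open $U\subset L$. In particular $BS(G)\simeq BL$.
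\end{theorem}
\begin{proof}
By lemmas \ref{leray} and \ref{torsion}, $A^b(\Z)$ is finitely generated and divisible for $b>0$, hence zero. By universal coefficients, $A^b(\Lambda)=0$ for all $\Lambda$ and $b>0$.

First let $U$ be contractible. Then $p^{-1}U$ is acyclic by lemma \ref{leray}. We show that it is simply connected. Given $X\in\X$, choose $Y\in\X$ with $YY\subset X$. Loops in $Y$ commute in $X$, so $\pi_1(Y)\to\pi_1(X)$ factors through $H_1(Y)$. Since $A^1(H_1(Y))=0$, there is $Y'\subset Y$ in $\X$ such that $H_1(Y')\to H_1(Y)$ is zero. Thus $\pi_1(Y')\to\pi_1(X)$ is trivial.

It follows that the universal cover of $S(p^{-1}U)$ is trivial over $S(p^{-1}V)$, for every sufficiently small connected open neighbourhood $V$ of a given point. By theorem \ref{small}, its sections over the sets $S(p^{-1}V)$ form a sheaf on $U$. This sheaf is locally constant, because preimages of connected open sets are connected. So it has a global section, and $p^{-1}U$ is simply connected. Hence $S(p^{-1}U)$ is contractible.

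An arbitrary $U$ has an open covering whose non-empty finite intersections are contractible. By theorem \ref{small}, both sides are the homotopy colimits of their values on these intersections. The result follows by naturality.
\end{proof}

\begin{fact}[\cite{BOPP,EMPRT}]\label{pillay}
If $G$ is a definable group, then $G^{00}$ exists and $G/G^{00}$ is a compact Lie group. If $G$ is definably compact, then $\dim G/G^{00}=\dim G$.
\end{fact}

\begin{corollary}\label{compact}
Let $G$ be a definably compact group in an arbitrary o-minimal structure. Then $p$ induces isomorphisms $\pi_n(p^{-1}U)\cong\pi_n(U)$ for all $n$, all open $U\subset G/G^{00}$ and all base points. In particular $\pi_n(G)\cong\pi_n(G/G^{00})$.
\end{corollary}
\begin{proof}
We may assume that $G$ is connected. Let $d=\dim G$, and let $b$ be the top degree of $A^*(\F_\ell)$. For $U=L$, the corner term $H^d(L;A^b(\F_\ell))\ne0$ of the spectral sequence survives. So $H^{d+b}(G;\F_\ell)\ne0$, and $b=0$ by proposition \ref{mfd}(i). By lemma \ref{torsion}, $G^{00}$ is torsion-free, and theorem \ref{local} applies.
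\end{proof}

\begin{example}\label{circles}
Without a field, $G/G^{00}$ does not determine $G$ up to definable homotopy equivalence. Let $\M$ be a pure divisible ordered abelian group, and let $0<na<b$ for all $n\ge1$. Consider the groups $[0,a)$ and $[0,b)$, with addition modulo $a$ and modulo $b$. Both have the circle as Lie quotient. A map from the first to the second is piecewise affine with rational slopes. So it is not onto, and it is zero on $\pi_1$.
\end{example}

\section{Abelian groups}

The proof of (4) passes through subgroups which are not locally definable, so we enlarge the category.

\begin{definition}
A \emph{filtered group} is a subgroup $H$ of a locally definable group $G$, together with a family of definable subsets of $H$ called \emph{pieces}. The pieces must cover $H$ and be closed under definable subsets, finite unions, products and inverses. They carry the topology induced by $G$, and $S(H)$ is the union of the $S(X)$ over all pieces $X$. Maps into $H$ are required to take values in a piece.

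A \emph{morphism} is a homomorphism whose restriction to each piece is a map. It is a \emph{quotient} if every piece of the target is the image of a piece.
\end{definition}

Unless otherwise stated, a subgroup of $G$ is filtered by all its definable subsets, a subgroup of a filtered group by the pieces it contains, and an image by the images of the pieces.

\begin{lemma}\label{fib}
Let $q\colon H\to H'$ be a quotient. Every piece of $H'$ has a finite definable open covering over whose members $q$ has sections that are maps. Moreover $S(\ker q)\to S(H)\to S(H')$ is a homotopy fibre sequence.
\end{lemma}
\begin{proof}
Let $Y$ be a piece of $H'$, and let $Z$ be a piece of $H'$ of maximal dimension $d$. By choice, $q$ has a definable section $s$ over $YZ$ with values in a piece. It is continuous off a relatively closed set $B$ of dimension less than $d$. For $z=q(\hat z)\in Z$, the formula $y\mapsto s(yz)\hat z^{-1}$ gives a continuous section over $\{y\in Y\;|\;yz\notin B\}$. Let $z_0,\dots,z_d$ be independent generic points of $Z$. For each $y\in Y$ some $z_i$ is generic over $y$, so the corresponding $d+1$ open sets cover $Y$.

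Let $S'$ be the image of $S(H)$ in $S(H')$. The surjective homomorphism $S(H)\to S'$ is a Kan fibration with fibre $S(\ker q)$, and $S'$ satisfies the hypotheses of theorem \ref{small}.
\end{proof}

\begin{remark}\label{pieces}
Every piece lies in a piece which is a manifold of dimension at most $\dim G$. Indeed, it generates a locally definable group $G_1$, whose definable subsets are pieces by saturation. Apply the lemma to the identity, from $G_1$ with its own topology to $G_1$ with the topology of $G$. It shows that the two topologies agree on definable sets. By proposition \ref{mfd}(i), if $H$ is connected then every piece also lies in a connected piece.
\end{remark}

\begin{theorem}\label{abelian}
Let $H$ be an abelian filtered group. Then $\pi_1(H)$ is free abelian of finite rank, and $\pi_n(H)=0$ for $n\ge2$.
\end{theorem}
\begin{proof}
We may assume that $H$ is connected, and we write it additively. Let $d$ be the dimension of the ambient group and put $D=2d+1$. For a piece $X\ni0$, let $X'$ be the sum of $D$ copies of $X-X$. For a path $g\colon J\to H$ and a finite family $E$ of non-overlapping closed subintervals of $J$, put
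\[ \mu_g(E)=\sum\nolimits_{[a,b]\in E}\big(g(b)-g(a)\big). \]

\begin{claim}\label{split}
If $E$ has at most $D+1$ intervals and $k\ge2$, there is a family $E'$ of at most $D$ intervals with $k\mu_g(E')=\mu_g(E)$.
\end{claim}
We may assume that $k=\ell$ is prime. Let $m=(\ell-1)D$, so that $m>\ell d$. Let $T$ be the join of $m+1$ copies of $C$. A point of $|T|_J$ has, for each $i=0,\dots,m$, a coordinate $x_i$, and also a colour $c_i\in C$ if $x_i\ne0$. Put $t_i=\max_{j<i}x_j$ and give $[t_i,t_{i+1}]$ the colour $c_i$. Let $E_c$ be the part of $E$ of colour $c$. Then $x\mapsto(\mu_g(E_c))_{c\in C}$ is an equivariant map from $|T|_J$ to the $\ell$-th cartesian power of a $d$-manifold.

Since $T$ is $(m-1)$-connected, $H^m(BC;\F_\ell)$ injects into $H^m_C(T)$. By proposition \ref{mfd}(ii) our map must meet the diagonal. At such a point $\ell\mu_g(E_c)=\mu_g(E)$ for all $c$. There are at most $D+1+m=\ell D+1$ non-degenerate intervals in all, so some colour has at most $D$. This proves the claim.

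In particular $X\subset kX'$ for every connected piece $X\ni0$, so multiplication by $k$ is a quotient $H\to H$. The same argument shows that the identity component of its kernel is divisible, hence trivial. Thus paths in the kernel are constant.

\begin{claim}\label{root}
Every map $f$ from $\Delta^n_J$ or $J$ to $H$ equals $kf_k$ for some map $f_k$.
\end{claim}
The homotopy $f(x\vee t)$ is constant at $t=1$; fix a lift of this constant. Pull back the covering of lemma \ref{fib} under the homotopy, and slice it by lemma \ref{slice}(ii). Over each $W_\sigma$, the local sections lift the homotopy band by band, starting from $t=1$. These lifts agree on overlaps, because paths in the kernel are constant. Taking $t=0$ proves the claim.

\begin{claim}\label{ratio}
For every path $g$ and all integers $0\le a\le k/2$, there is a family $E$ of at most $D$ intervals with $k\mu_g(E)=a\mu_g(J)$.
\end{claim}
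We use induction on $a$, taking $E$ empty if $a=0$. Write $k=ma+a'$ with $0\le a'<a$, so that $m\ge2$. Write $g=mh$, and take $E'$ with $k\mu_h(E')=a'\mu_h(J)$. Claim \ref{split}, applied to the complement of $E'$, gives $E$ with $m\mu_h(E)=\mu_h(J)-\mu_h(E')$. Then $k\mu_g(E)=(k-a')\mu_h(J)=a\mu_g(J)$, as claimed.

\smallskip
\emph{Case $n\ge2$.} Let $f\colon(\Delta^n_J,\partial\Delta^n_J)\to(H,0)$ have image $X$. The boundary is connected, so we can take $f_k$ to vanish on it. Let $\gamma$ be a path from the boundary to a point $x$. By claim \ref{split}, for $k\ge2$ we have
\[ f_k(x)=k\mu_{f_k\gamma}(E')=\mu_{f\gamma}(E')\in X'. \]
So all the classes $[f_k]$ come from one manifold piece $Y\supset X'$. The inclusion $S(Y)\to S(H)$ extends to the free simplicial abelian group on $S(Y)$. Hence $\pi_n(Y)\to\pi_n(H)$ factors through $H_n(Y)$, and its image is finitely generated. In this image $[f]=k[f_k]$ for all $k$, so $[f]=0$.

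\smallskip
\emph{Case $n=1$.} Let $\Gamma=\pi_1(H)$. It is torsion-free, by lemma \ref{fib} applied to multiplication by $k$. It has finite rank, because $S(H)$ is a $K(\Gamma,1)$ with no homology above degree $d$. Choose loops $\gamma_1,\dots,\gamma_r$ giving a basis of $\Gamma\otimes\Q$, and let $X$ be the union of their images and $\{0\}$.

Modulo the classes $[\gamma_i]$, every $\alpha\in\Gamma$ satisfies $k\alpha=\sum a_i[\gamma_i]$ for some $k\ge1$ and $|a_i|\le k/2$. Let $g_i$ be the path from $0$ with $kg_i=\gamma_i$. Then $\sum a_ig_i$ lifts a loop of class $k\alpha$, so it is a loop of class $\alpha$. Claim \ref{ratio}, applied to $g_i|_{[0,t]}$, gives $a_ig_i(t)\in X'$. Thus $\alpha$ is represented in the sum of $r$ copies of $X'$. By remark \ref{pieces} and proposition \ref{mfd}(i), $\Gamma$ is finitely generated.
\end{proof}

\begin{definition}
A filtered group $H$ has \emph{Lie type} $K$ if $K$ is a compact connected Lie group and $BS(H)\simeq BK$. Equivalently, $S(H)$ and $\Sing K$ are joined by a chain of homomorphisms that are weak equivalences \cite[chapter V]{GJ}.
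\end{definition}

\begin{lemma}\label{ext}
Let $q\colon H\to H'$ be a morphism, where $H$ is connected and $H'$ has a Lie type. Then $H$ has a Lie type in each of the following cases:
\begin{enumerate}
\item[(i)] $q$ is an isomorphism on $\pi_n$ for $n\ge2$, and its kernel on $\pi_1$ is $\Z^r$ for some $r\ge0$;
\item[(ii)] $q$ is a quotient with abelian kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\pi_2$ of a Lie group vanishes, (ii) reduces to (i) by lemma \ref{fib} and theorem \ref{abelian}.

For (i), let $H'$ have Lie type $K$. Consider the covering group of $K$ that corresponds to the image of $\pi_1(H)$, and let $K_1$ be a maximal compact subgroup of it. Then $BS(H)\to BK$ lifts to $BK_1$, and the lift has homotopy fibre $K(\Z^r,2)$. As $BK_1$ is simply connected, this fibration is classified by some $\kappa\in H^3(BK_1;\Z^r)$. Since $H^3(BK_1;\R)=0$, the class $\kappa$ is the Bockstein of an element
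\[ \psi\in H^2(BK_1;\R^r/\Z^r)=\operatorname{Hom}(\pi_1K_1,\R^r/\Z^r). \]
Push out the universal covering of $K_1$ along $\psi$. The result is a compact connected central extension $K_2$ of $K_1$ by the torus $\R^r/\Z^r$, and $BK_2\to BK_1$ is classified by $\pm\kappa$. So $H$ has Lie type $K_2$.
\end{proof}

\section{Linear groups}

\emph{In this section $R$ is a definable real closed field on an interval of $M$.} With its induced structure it is an o-minimal expansion of a field, and $[0,1]\subset R$ is a segment. Let $\Fin$ be the convex hull of $\Z$ in $R$. We write $|\cdot|$ for euclidean norms and $\|\cdot\|$ for the operator norm. We aim at the following.

\begin{theorem}\label{linear}
Every connected filtered subgroup of $\GL_N(R)$ has a Lie type.
\end{theorem}

\begin{lemma}\label{inf}
Let $V$ be a filtered subgroup of $\GL_N(R)$ whose elements are all infinitesimally close to $1$. Then $\pi_n(V)=0$ for $n\ge1$.
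\end{lemma}
\begin{proof}
Put $\eta=1/(4N^2)$. Let $v$ be a matrix with $|v|=1$. A \emph{line of scale $r$ and direction $v$} is a function $c\colon r\Fin\to V$ which is a map on closed subintervals and satisfies
\[ c(0)=1,\qquad|c(s)-c(s')-(s-s')v|\le\eta|s-s'|. \]
For $f\colon(\Delta^n_J,\partial\Delta^n_J)\to(V,1)$ let $r(f)=\max|f-1|$. We alternate two constructions.

\emph{(a) If $r(f)>0$ and $f-1$ takes values in a linear subspace $E$, there is a line of scale $r(f)$ with direction in $E$.} Take a path over $R$, in the image of $f$, from $1$ to a point at distance $r(f)$. Cover the unit sphere of $E$ by finitely many balls of radius $\eta/10$. Cut the path into finitely many $C^1$ arcs, on each of which the unit tangent stays in one ball. The endpoints of some arc are at distance at least $r(f)/j$, for an integer $j$. Let $v$ be the centre of the corresponding ball, and parametrise the arc by the coordinate along $v$. We get $b\colon[0,\lambda]\to V$ with $|b'-v|\le\eta/2$ and $\lambda\ge r(f)/2j$. Put $c(s)=b(0)^{-1}b(s)$ on $[0,\lambda]$, and $c(s+i\lambda)=c(\lambda)^ic(s)$ for $i\in\Z$. The left factors are infinitesimally close to $1$, so $c$ is a line.

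\emph{(b) Let $c_1,\dots,c_j$ be lines of scale $r(f)$ with orthonormal directions $v_i$. Then $f$ is homotopic, relative to the boundary, to some $f'$ such that $r(f')\in r(f)\Fin$ and $f'-1$ is orthogonal to all $v_i$.} Put $F(x,u)=c_1(u_1)\cdots c_j(u_j)f(x)$. Changing one coordinate at a time, we find
\[ \Big|F(x,u)-F(x,u')-\sum(u_i-u_i')v_i\Big|\le2\eta\sum|u_i-u'_i|\le\tfrac12|u-u'|. \]
Hence $u\mapsto u-(\langle F(x,u)-1,v_i\rangle)_i$ is a $\frac12$-contraction of the closed ball of radius $2r(f)$. It has a unique fixed point $u(x)$, found by minimising the displacement. The function $u(x)$ is definable and continuous, and it vanishes on the boundary. The required homotopy is $F(x,tu(x))$, for $t\in[0,1]$.

As long as $f$ is not constant, (a) and (b) add one more orthonormal direction, and the earlier lines remain defined at the new scale. So after at most $N^2$ steps $f$ is constant.
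\end{proof}

\begin{lemma}\label{mono}
Let $V\subset V'$ be filtered subgroups of $\GL_N(R)$ of Lie types $K$ and $K'$, the inclusion being a morphism. Then $\dim K\le\dim K'$. If equality holds, then $H_*(V)\to H_*(V')$ is onto.
\end{lemma}
\begin{proof}
Fix $\ell$, and let $u$ be the polynomial generator of $H^*(BC;\F_\ell)$. For a simplicial or topological group $\Gamma$, let $Z(\Gamma)\cong\Gamma^{\ell-1}$ be the space of $\ell$-tuples with product $e$. It has the cyclic action and the base point $z=(e,\dots,e)$. Call a homogeneous $\tau\in H_C^*(Z(\Gamma))$ a \emph{point class} if $\tau|_z$ is a non-zero scalar multiple of a power of $u$, and $\tau\alpha$ is killed by a power of $u$ whenever $\alpha|_z=0$. This notion is invariant under homomorphisms that are weak equivalences.

For $\Gamma=S(V)$, the fixed set is the disjoint union of $z$ and a part $F(V)$ given by the elements of order $\ell$. Restriction to the fixed set is an isomorphism on $H_C^*$ in high degrees. Indeed, $Z(S(V))$ is the directed union of the $S(Y)$, for invariant closed bounded definable sets $Y$ over $R$ of dimension at most $\ell N^2$. Such a $Y$ has an equivariant triangulation, obtained by lifting one of $Y/C$. The nerve theorem for open stars then shows that the equivariant homology of $(Y,Y^C)$ vanishes above degree $\ell N^2$.

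Multiplication by $u$ is injective on the equivariant cohomology of the fixed set. So the second condition on a point class is equivalent to $\tau|_{F(V)}=0$. Since $F(V)\subset F(V')$, point classes of $V'$ restrict to point classes of $V$.

Now $Z(K)$ is a closed oriented manifold of dimension $(\ell-1)\dim K$, in which $z$ is an isolated fixed point. The equivariant Thom class $\tau_K$ of $z$ is a point class, and its integral over $Z(K)$ is $1$. For any point class $\tau$ we have
\[ (\tau_K|_z)\,\tau\equiv\tau_K\tau\equiv(\tau|_z)\,\tau_K \]
modulo elements killed by a power of $u$. Hence $\tau$ has non-zero integral, and its degree is at least $(\ell-1)\dim K$.

Apply this to the restriction of $\tau_{K'}$. We get $\dim K\le\dim K'$. In case of equality, we also get that the induced homotopy class $K\to K'$ has degree prime to $\ell$. As $\ell$ is arbitrary, the degree is $\pm1$, and surjectivity follows from Poincar\'e duality.
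\end{proof}

Let $O$ be a convex subring of $R$ with maximal ideal $\mm$, and let $k$ be a maximal subfield of $O$. Then $k$ is real closed and maps isomorphically onto $O/\mm$. We identify these two fields.

Every adjoint semisimple group over $k$ is isomorphic to a product $\bH=\bH_1\times\dots\times\bH_s$, where $\bH_i$ is the adjoint group of a simple Lie algebra $\hh_i$ over the real algebraic numbers. We write $\bH$ as a group of block diagonal matrices on $\hh=\bigoplus\hh_i$, using orthonormal bases for the scalar products given by Cartan involutions. Let $K_i$ be the identity component of the group of orthogonal matrices in $\bH_i$. The Cartan and Iwasawa decompositions \cite{Kn} are semialgebraic statements, so they hold over $R$ (see also \cite{Ap}).

\begin{lemma}\label{tits}
Let $s\ge1$, and let $W\subset\bH(O)$ be a connected filtered group such that $W\cap\bH(k)$ is Zariski dense in $\bH$. Suppose that $O=\Fin$, or that no element of $O$ bounds the norm on $W$. Then some $K_i(R)$ is a piece of $W$.
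\end{lemma}
\begin{proof}
We first show that $B_\eta=\{g\in\bH(R)\;|\;\|g-1\|\le\eta\}$ is a piece for some positive $\eta\in k$. Call a $C^2$ map $c\colon[-1,1]\to W$ \emph{moderate} if $c(0)=1$ and $c',c''$ have entries in $O$. Let $\mathfrak v\subset\hh(k)$ be the span of the residues of the vectors $c'(0)$, for $c$ moderate. It is invariant under $W\cap\bH(k)$, so it is an ideal.

Fix $i$. Take a path over $R$ in $W$, from $1$ to an element of $W\cap\bH(k)$ with non-trivial $i$-th block. Cut it into finitely many $C^2$ arcs, each parametrised by its fastest matrix entry, and such that the entries of the second derivative are monotone and of constant sign. On some arc $b$, the increment of the $i$-th block is non-zero modulo $\mm$. The entries of $b'$ are bounded by $1$, so this remains true after we remove intervals of a small positive length $\varepsilon\in k$ at both ends. By the mean value theorem, the $i$-th block of $b'(t_0)$ is non-zero modulo $\mm$ at some remaining point $t_0$. By monotonicity, the entries of $b''$ are bounded by $4/\varepsilon$ within distance $\varepsilon/2$ of $t_0$. So $t\mapsto b(t_0)^{-1}b(t_0+\varepsilon t/2)$ is moderate, and $\mathfrak v$ has non-zero projection to $\hh_i(k)$. It follows that $\mathfrak v=\hh(k)$.

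Choose moderate curves $c_1,\dots,c_n$ whose derivatives at $0$ reduce to a basis. Let $F(t)$ be the orthogonal projection of $c_1(t_1)\cdots c_n(t_n)-1$ to $\hh(R)$. The differential of $F$ at $0$ is invertible over $O$, and the second derivatives of $F$ are bounded by an element of $k$. By the contraction argument of the inverse function theorem, the image of a small ball with positive radius in $k$ contains another such ball. The projection is injective on $B_\rho-1$ for some rational $\rho>0$. Hence some $B_\eta$ is a piece.

\emph{Case $O=\Fin$.} We may take $\eta$ rational. Over $\R$, the compact connected group $K_1$ lies in a finite power of $B_\eta$. This transfers to $R$.

\emph{Case $W$ unbounded.} Take $w\in W$ whose norm exceeds a sufficiently large element of $k$. Write $w=k_1ak_2$ in the Cartan decomposition. Then $\alpha(a)=\|w\|$ for some restricted root $\alpha$, belonging to $\hh_i$ say. Conjugation by $k_1$ and $k_2$ preserves $B_\eta$ and $K_i(R)$. Replacing $W$ by $k_1^{-1}Wk_1$, we may assume that $B_\eta$ and $aB_\eta a^{-1}$ are pieces.

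Let $\varphi\colon\mathrm{SL}_2\to\bH_i$ be a homomorphism over the real algebraic numbers that sends the upper nilpotent generator to a root vector for $\alpha$. Write $x(t)$ and $y(t)$ for the images of the upper and lower elementary matrices. There is a positive $\delta\in k$, independent of $w$, such that $y(t)\in W$ for $|t|\le\delta$ and $x(t)\in W$ for $|t|\le\delta\|w\|$. So $W$ contains $\nu(t)=x(t)y(-1/t)x(t)$ for $1/\delta\le t\le\delta\|w\|$. It therefore contains
\[ h=\nu(\delta\|w\|)\,\nu(1/\delta)^{-1}=\varphi(\operatorname{diag}(\lambda,\lambda^{-1})),\qquad\lambda=\delta^2\|w\|. \]

Let $\mathfrak n^+$ and $\mathfrak n^-$ be the sums of the positive and of the negative weight spaces of the diagonal torus of $\mathrm{SL}_2$ in $\hh_i$. The exponential is polynomial on them. Let $E^\pm$ be the exponentials of their unit balls. As $\lambda$ is large, $h^{-1}E^+h$ and $hE^-h^{-1}$ lie in $B_\eta$. Thus $E^\pm$ are pieces. The subalgebra generated by $\mathfrak n^\pm$ is a non-zero ideal, so it is $\hh_i$. Over $\R$, the compact set $E^+\cup E^-$ therefore generates $\bH_i(\R)^0$. By Baire's theorem, a finite power of it contains $K_i(\R)$. This transfers to $R$.
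\end{proof}

\begin{proof}[Proof of theorem \ref{linear}]
We prove by induction on $n$ that a connected filtered group $V\subset\bG(R)$ has a Lie type if $\bG\subset\GL_N$ is an algebraic group of dimension $n$. We may assume that $\bG$ is connected and $n>0$.

\emph{Case $\bG$ not semisimple.} Then $\bG$ has an abelian normal algebraic subgroup of positive dimension defined over $R$. Pass to the quotient and use lemma \ref{ext}(ii).

\emph{Reduction to one generating piece.} The complex $S(V)$ is the directed union of the $S(\langle X\rangle)$, where $X$ runs over the connected, symmetric, closed and bounded pieces containing $1$. Suppose that all the groups $\langle X\rangle$ have Lie types. These have dimension at most $N^2$. By lemma \ref{mono}, the maps between the groups $H_*(\langle X\rangle)$ are eventually onto. Since these groups are finitely generated, the maps are eventually bijective. So some $\langle X\rangle\to V$ is a homology equivalence of connected simplicial groups, hence a weak equivalence. We may thus assume that $V=\langle X\rangle$.

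\emph{Choice of a valuation.} Let
\[ t=2\inf_{g\in\GL_N(R)}\ \max_{x\in X}\|gxg^{-1}\|. \]
After conjugation, assume that $\|x\|\le t$ on $X$. Let $O$ be the convex hull of $\Z[t]$, so that $V\subset\GL_N(O)$. We claim that $O=\Fin$ if the norm is bounded on $V$ by some $t^m$. Indeed, in that case the norm
\[ |y|'=\max\{t^{-j/2}|xy| \;:\; 0\le j\le2m,\ x\in X^j\} \]
on $R^N$ satisfies $|xy|'\le\sqrt t\,|y|'$ for $x\in X$. In a basis of maximal determinant in its unit ball, it lies between the maximum norm and the sum norm. So $t/2\le N\sqrt t$, and $t$ is finite.

\emph{Reduction modulo $\mm$.} Let $Q=1+\Mat_N(\mm)$. This is a convex, hence weakly contractible, normal subgroup of $\GL_N(O)$. Filter $VQ$ and $P=\{(v,vq)\;|\;v\in V,\ q\in Q\}$ by letting $v$ and $q$ range over pieces. The two projections $P\to V$ and $P\to VQ$ are quotients, with kernels $Q$ and $V\cap Q$. The first is thus a weak equivalence. By lemma \ref{inf}, the second satisfies the hypothesis of lemma \ref{ext}(i). So it suffices to show that $VQ$ has a Lie type.

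Let $\bar V\subset\GL_N(k)$ be the reduction of $V$, and let $\bL$ be its Zariski closure over $k$. Any $n+1$ matrix entries satisfy a non-zero polynomial relation on $\bG$. Dividing by a coefficient of largest absolute value and reducing, we get a non-zero relation on $\bar V$. Hence $\dim\bL\le n$.

Put $W=VQ\cap\bL(R)$, which contains $\bar V$. Then $WQ=VQ$ as filtered groups, since for $x$ in a piece of $VQ$ we can choose definably a point of $\bL(R)$ within twice the distance from $x$ to $\bL(R)$. Moreover $W\cap Q=\bL(R)\cap Q$ is weakly contractible, since a semialgebraic chart of $\bL$ at $1$ defined over $k$ identifies it with $\mm^{\dim\bL}$. Repeating the construction of $P$ with $W$ in place of $V$, we get $BS(W)\simeq BS(VQ)$. In particular $W$ is connected, and hence so is $\bL$. By induction and the first case, we are done unless $\bL$ is semisimple of dimension $n$.

\emph{Case $\bL$ semisimple.} By lemma \ref{ext}(ii) we may replace $W$ by its image in the adjoint group $\bH$ of $\bL$. The morphism $\bL\to\bH$ is finite and defined over $k$, so it preserves unboundedness. By the choice of $O$, lemma \ref{tits} applies. Say that $K_1(R)$ is a piece of $W$.

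Let $W'$ be the projection of $W$ to $\bH_2\times\dots\times\bH_s$, and let $W_1$ be the kernel. By induction $W'$ has a Lie type. The Iwasawa decomposition is a homeomorphism $\bH_1(R)^0\cong K_1(R)\times B$, where $B$ is a contractible solvable subgroup. It restricts to $W_1\cong K_1(R)\times(W_1\cap B)$. The identity component of $W_1\cap B$ has a Lie type by induction. This type is trivial, by lemma \ref{mono} applied to the inclusion in $B$. So $W_1\to\bH_1(R)^0$ is an isomorphism on $\pi_j$ for $j\ge1$. By the five lemma, the inclusion
\[ W\to\bH_1(R)^0\times W' \]
is an isomorphism on $\pi_j$ for $j\ge2$, and is injective on $\pi_1$.

By lemma \ref{ext}(i), it remains to see that $\bH_1(R)^0$ has a Lie type. It is weakly equivalent to its definably compact subgroup $K_1(R)$. That group has a Lie type by corollary \ref{compact}, because $p_*$ is a chain of homomorphisms.
\end{proof}

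\section{Homotopy of locally definable groups}

Two intervals are \emph{orthogonal} if there is no definable bijection between a non-trivial subinterval of one and a subinterval of the other. The next lemma adapts an argument given in \cite{PPS} for definable groups.

\begin{lemma}\label{ad}
Let $G$ be a connected locally definable group. There are pairwise orthogonal definable real closed fields $R_i$ and a locally definable homomorphism $\Ad\colon G\to\prod_i\GL_{n_i}(R_i)$ with central kernel.
\end{lemma}
\begin{proof}
An interval with choice carries a definable function with $x<m(x,y)<y$ for $x<y$. On a cell just above the diagonal, $m$ cannot be independent of either variable. So the interval contains a non-trivial point in the sense of \cite{PS}. By the trichotomy theorem \cite{PS}, it contains an open interval whose induced structure is either that of an interval in an ordered vector space, or that of an o-minimal expansion of a real closed field. In either case, any two points of this interval have definably homeomorphic neighbourhoods.

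By fact \ref{ld}, we can therefore identify a neighbourhood of $e$ with a product $\prod_iI_i^{n_i}$, where the $I_i$ are pairwise orthogonal intervals of these two kinds. By monotonicity, a map from a box in a product of such intervals to $I_i$ depends only on the coordinates in $I_i$. Hence the germ of $G$ at $e$ is a product of local groups $G_i$ on $I_i^{n_i}$. Conjugation by $g\in G$ induces a germ of automorphism $c_i(g)$ of each $G_i$.

Suppose that $I_i$ is of the first kind. By quantifier elimination for ordered vector spaces, a definable family of maps fixing $e$ has only finitely many germs at $e$. So each definable subset of $G$ meets finitely many cosets of $\ker c_i$, and meets them in definable sets. Thus $\ker c_i$ is open, and it equals $G$ by connectedness.

Suppose that $I_i$ lies in a field $R_i$. Translating a chart from a generic point, we make $G_i$ a $C^1$ local group. Each $c_i(g)$ is $C^1$ at generic points, hence near $e$. Let $\Ad_i(g)$ be its differential at $e$. If $\Ad_i(g)=1$, then $x\mapsto c_i(g)(x)\,x^{-1}$ has zero differential near $e$, so $c_i(g)$ is trivial.

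Let $\Ad=(\Ad_i)_i$. An element of its kernel has an open centraliser. This centraliser meets definable sets in definable sets, so it equals $G$ by connectedness.
\end{proof}

\begin{theorem}\label{lietype}
Let $G$ be a locally definable group in an arbitrary o-minimal structure, and let $H$ be any connected subgroup of $G$. There is a compact connected Lie group $K$, unique up to isomorphism, with $BS(H)\simeq BK$. In particular $\pi_n(H)\cong\pi_n(K)$ for all $n$. Moreover $\dim K\le\dim G$.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. By lemmas \ref{ad} and \ref{ext}(ii), it suffices to show that $V=\Ad(H)$ has a Lie type. Let $V_i$ be its projection to $\GL_{n_i}(R_i)$.

Let $X\ni1$ be a connected symmetric piece of $V$. By orthogonality, a path in $X$ splits into finitely many parts, on each of which only one factor moves. Multiplying the increments in the $i$-th factor, we see that the $i$-th projection of $X$ lies in $\langle X\rangle$. By saturation it is a piece of $V$. Thus $V=\prod_iV_i$ as filtered groups, and theorem \ref{linear} applies to each factor.

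Compact Lie groups with homotopy equivalent classifying spaces are isomorphic \cite{No}, which gives uniqueness. Finally $\dim K$ is the top degree of $H_*(H)$. This is at most $\dim G$, by remark \ref{pieces} and proposition \ref{mfd}(i).
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected locally definable group in an arbitrary o-minimal structure, and suppose that $G^{00}$ exists. Then $G/G^{00}$ is a Lie group, and the following are equivalent:
\begin{enumerate}
\item[(i)] $G^{00}$ is torsion-free;
\item[(ii)] $p$ induces isomorphisms $\pi_n(p^{-1}U)\cong\pi_n(U)$ for all $n$, all open $U\subset G/G^{00}$ and all base points;
\item[(iii)] $\pi_n(G)$ and $\pi_n(G/G^{00})$ are abstractly isomorphic for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By lemma \ref{lie} and theorem \ref{local}, only (iii)$\implies$(i) remains. Let $G$ have Lie type $K$, and let $K'$ be a maximal compact subgroup of $L=G/G^{00}$. The dimension of a compact connected Lie group equals $\sum_nn\cdot\operatorname{rank}\pi_n$. So (iii) gives $\dim K=\dim K'$.

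Let $b$ be the top degree of $A^*(\F_\ell)$. In the spectral sequence of lemma \ref{leray} for $U=L$, the corner term survives. Hence $\dim K=\dim K'+b$, and $b=0$. This holds for every $\ell$, so $G^{00}$ is torsion-free by lemma \ref{torsion}.
\end{proof}

\end{document}
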